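\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}
\title{Breaking the QPO degeneracies of charged Simpson--Visser--AdS spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fits of the static charged Simpson--Visser--anti-de Sitter (AdS) spacetime to twin-peak quasi-periodic oscillations (QPOs) leave the charge $Q$, the AdS radius $l$ and the regularization scale $b$ degenerate with each other and with the neglected spin $a$. We add rotation and obtain the three geodesic frequencies in closed form. Within the relativistic-precession model, we then prove that two different members of the family $(M,a,Q,l,b)$ share only finitely many twin-peak pairs. Six exact pairs at generic radii therefore determine all five parameters, without a mass measurement or a nodal QPO. Generically, five pairs or three triplets, and no fewer, leave a finite set of candidates. For a single triplet and a known mass we prove an inequality that bounds $Q$ and $l$ jointly and from which the spin has been eliminated. For GRO~J1655$-$40 it gives $Q<0.69M$ and $l>49M$ (95\%) for every black hole of the family, whatever its $a$ and $b$. At the central data values the spin satisfies $0.22\le a/M\le0.31$ with all three deformations free. Finally, we show that the static fit admits arbitrarily large $b$ once $l$ is free, whereas the nodal QPO enforces $b\lesssim17M$ with no prior on $a$, $Q$ or $l$, and $b\lesssim9M$ if $|a|\le M$.
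\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
General relativity agrees with experiment from the solar system~\cite{Will} to merging and accreting black holes~\cite{LIGO,EHT}, but its black-hole solutions are singular. Simpson and Visser~\cite{SV} replaced the singularity by a minimal sphere of radius $b$, which produces a regular black hole or a wormhole. Their construction has since been extended to include rotation~\cite{Mazza}, charge~\cite{Franzin} and, in the static case, a negative cosmological constant~\cite{Ahmed}.

Quasi-periodic oscillations (QPOs) of X-ray binaries offer a way to test such geometries. The relativistic-precession (RP) model~\cite{Stella} identifies two high-frequency peaks and one low-frequency peak with the orbital, periastron-precession and nodal-precession frequencies of one orbit. Motta et al.~\cite{Motta} found such a triplet in GRO~J1655$-$40, and Ingram and Motta~\cite{IM} inverted the Kerr equations in closed form. Bambi~\cite{Bambi} combined the triplet with the dynamical mass to test non-Kerr metrics. Numerical fits exist for the rotating Simpson--Visser~\cite{Jiang,Dasgupta}, Kerr--Newman--de Sitter~\cite{Rink} and Kerr--(anti-)de Sitter~\cite{Nozari} spacetimes. Each of them sets at least one of $Q$, $1/l$ and $b$ to zero.

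Khan et al.~\cite{Khan} recently kept all three deformations, in a static metric. They found that the twin peaks of two microquasars select a valley in the $(Q,l)$ plane, passing through $Q=0.814M$ at $l=100M$ and through $l=40.6M$ at $Q=0$. Their limit on $b$ came from the prior on the charge. They suggested that the deformation stands in for the spin, as also happens in another static model~\cite{Murodov}, and they left open whether the parameters can be separated.

For asymptotically flat vacuum spacetimes, Ryan~\cite{Ryan} showed that the full expansion of a precession frequency in the orbital frequency determines the multipole moments. This was extended to electrovacuum in Ref.~\cite{SA} and applied to QPOs in Ref.~\cite{Pappas}. These results do not cover the present geometry, which is neither electrovacuum nor asymptotically flat.

In the present work we settle the identifiability question for the full rotating family, and we count the observations that are needed. We also derive bounds from a single triplet that hold with all the deformations present at once.

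Section~\ref{sec:metric} introduces the spacetime and Sec.~\ref{sec:circular} its circular orbits. Section~\ref{sec:freq} contains the frequencies, the uniqueness result, the bounds and their application to GRO~J1655$-$40. We conclude in Sec.~\ref{sec:conclusion}. We use geometrized units.

\section{Rotating charged Simpson--Visser--AdS spacetime}\label{sec:metric}
We take the Kerr--Newman--AdS metric~\cite{Carter} in the frame that does not rotate at infinity~\cite{GPP}. Following Refs.~\cite{Mazza,Franzin}, we replace $r$ by $R=\sqrt{r^2+b^2}$ in the metric functions and leave $dr$ unchanged. With $\lambda\equiv1/l^2\ge0$, this gives
\begin{align}
ds^2={}&-\frac{(1+\lambda R^2)\Delta_\theta}{\Xi}\,dt^2+\frac{(R^2+a^2)\sin^2\theta}{\Xi}\,d\phi^2
+\Sigma\left(\frac{dr^2}{\Delta}+\frac{d\theta^2}{\Delta_\theta}\right)\nonumber\\
&+\frac{2MR-Q^2}{\Xi^2\Sigma}\left(\Delta_\theta\,dt-a\sin^2\theta\,d\phi\right)^2,\label{metric}
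\end{align}
where $\Sigma=R^2+a^2\cos^2\theta$, $\Delta_\theta=1-\lambda a^2\cos^2\theta$, $\Xi=1-\lambda a^2>0$, $M>0$ and
\begin{equation}
\Delta=(R^2+a^2)(1+\lambda R^2)-2MR+Q^2 .
\end{equation}
The case $a=0$ is the metric of Refs.~\cite{Ahmed,Khan}, and $\lambda=0$ is that of Ref.~\cite{Franzin}. As in Ref.~\cite{Khan}, the geometry is phenomenological and frequencies refer to the Killing time $t$.

Since $\Delta$ is strictly convex in $R$, it has at most two positive roots $R_-\le R_+$. We call the spacetime a black hole if $R_+$ exists and $b\le R_+$. At a root, $R^2-2MR+a^2+Q^2\le0$. Every black hole therefore obeys
\begin{equation}\label{BH}
a^2+Q^2\le M^2,\qquad b\le M+\sqrt{M^2-a^2-Q^2}.
\end{equation}

\section{Circular motion around rotating charged Simpson--Visser--AdS black holes}\label{sec:circular}
\subsection{Circular orbits}
We use the abbreviations
\begin{equation}
m=\frac{M}{R^3},\qquad q=\frac{Q^2}{R^4},\qquad s=m-q .
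\end{equation}
The calculation is shortest if the angular velocity is labeled by a parameter $\omega$, through
\begin{equation}\label{Omphi}
v=(1+a\omega)\,\partial_t+(\omega+a\lambda)\,\partial_\phi,\qquad
\Omega_\phi=\frac{\omega+a\lambda}{1+a\omega}.
\end{equation}
This M\"obius map has determinant $\Xi$ and fixes the points $\pm\sqrt\lambda$. With $\zeta=\cos^2\theta$, the one-form in the second line of Eq.~\eqref{metric} takes the value $\Xi(1+a\omega\zeta)$ on $v$. Hence
\begin{align}
g(v,v)={}&(R^2-a^2\zeta)(\omega^2-\lambda)-(1+2a\omega+\lambda a^2)\nonumber\\
&-\zeta R^2\omega\,(\omega+2a\lambda+\lambda a^2\omega)+\frac{(2MR-Q^2)(1+a\omega\zeta)^2}{R^2+a^2\zeta}.\label{gvv}
\end{align}
An equatorial circle with $R>b$ is a geodesic if $\partial_Rg(v,v)=0$ at fixed $\omega$, that is, if
\begin{equation}\label{omega}
\omega^2=\lambda+s=\frac{1}{l^2}+\frac{M}{R^3}-\frac{Q^2}{R^4}.
\end{equation}
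Thus $\omega$ is the Keplerian frequency of the static metric. We choose $\omega>0$, so that retrograde orbits have $a<0$. On the orbit $g(v,v)=-\NN$, where
\begin{equation}
\NN=1+\lambda a^2+2a\omega-R^2(m+2s).
\end{equation}

We consider timelike orbits ($\NN>0$) outside the throat and any horizon. We also require $\Omega_\phi$ to decrease outward, which means $4Q^2<3MR$. Then $m/4<s\le m$, and $\NN>0$ gives $2(1+a\omega)>\Xi>0$. Equation~\eqref{Omphi} further implies
\begin{equation}\label{ident}
\Omega_\phi^2-\lambda=\frac{\Xi\,s}{(1+a\omega)^2},\qquad \omega-\Omega_\phi=\frac{a\,s}{1+a\omega}.
\end{equation}

\subsection{Angular momentum and energy}
Lowering the index of the four-velocity $v/\sqrt\NN$ gives
\begin{equation}\label{EL}
\mathcal L=\frac{(R^2+a^2)(\omega+a\lambda)-a(2M/R-Q^2/R^2)}{\Xi\sqrt\NN},\qquad
\mathcal E=\frac{(1+\lambda R^2)(1+a\omega)-2M/R+Q^2/R^2}{\Xi\sqrt\NN}.
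\end{equation}
At fixed $R$, neither quantity depends on $b$.

\section{Fundamental frequencies and QPOs}\label{sec:freq}
\subsection{Harmonic oscillations}
We linearize the geodesic equation at fixed $\mathcal E$ and $\mathcal L$. Reflection symmetry decouples the two modes, whose frequencies satisfy
\begin{align}
(1+a\omega)^2\,R^2\,\Omega_\theta^2&=-\partial_\zeta\, g(v,v),\\
(1+a\omega)^2\,g_{RR}\,\Omega_r^2&=-\tfrac12\,\partial_R^2\,g(v,v)+g^{AB}w_Aw_B .
\end{align}
Here $A,B\in\{t,\phi\}$ and $w_A=(\partial_Rg_{AB})v^B$. All derivatives are taken at fixed $\omega$ and evaluated at $\zeta=0$. The last term arises from the change of $u^t$ and $u^\phi$ that keeps $\mathcal E$ and $\mathcal L$ constant.

Equation~\eqref{gvv} gives
\begin{align}
-R^{-2}\,\partial_\zeta\, g(v,v)&=\omega^2(1+\lambda a^2)+2a\lambda\omega-2a\omega(m+s)+a^2(m+2s)/R^2,\\
\tfrac12\,\partial_R^2\,g(v,v)&=3m-4q .
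\end{align}
Differentiating the numerator of $\mathcal L$ gives $w_\phi=2R\omega(1+a\omega)/\Xi$, and the orbit condition $w_Av^A=0$ fixes $w_t$. The $(t,\phi)$ block has determinant $-\Delta/\Xi^2$, so $g^{AB}w_Aw_B=4R^2\omega^2\NN/\Delta$. Using $g_{RR}=R^2/[\Delta(1-b^2/R^2)]$, we find
\begin{equation}\label{freqs}
\Omega_r^2=\left(1-\frac{b^2}{R^2}\right)\frac{\KK}{(1+a\omega)^2},\qquad
\Omega_\phi^2-\Omega_\theta^2=\frac{\DD}{(1+a\omega)^2},
\end{equation}
with
\begin{align}
\KK&=4\omega^2\NN-(3m-4q)\frac{\Delta}{R^2}
=(m+4\lambda)\frac{\Delta}{R^2}-4\omega^2\left(R\omega-\frac aR\right)^2,\label{K}\\
\DD&=2a\omega(m+s)-\frac{a^2}{R^2}(m+2s)-\lambda a^2s .\label{D}
\end{align}
The two forms of $\KK$ agree because $\Delta/R^2-\NN=(R\omega-a/R)^2$.

Radially stable orbits have $\KK>0$, which we assume from now on. The value of $R$ at the innermost stable circular orbit is thus independent of $b$ for any spin. At $a=0$, Eq.~\eqref{freqs} reproduces Ref.~\cite{Khan}, and at $b=\lambda=0$ it gives the Kerr--Newman frequencies~\cite{AG}. The way $b$ enters is already known in the static case~\cite{Khan} and for $Q=\lambda=0$~\cite{Jiang,Neshat}.

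\subsection{Quasi-periodic oscillations}\label{sec:unique}
In the RP model the upper, lower and type-C frequencies are
\begin{equation}
2\pi\nu_U=\Omega_\phi,\qquad 2\pi\nu_L=\Omega_\phi-\Omega_r,\qquad 2\pi\nu_C=\Omega_\phi-\Omega_\theta .
\end{equation}
As the emission radius varies, the pairs $(\nu_U,\nu_L)$ trace a curve, which we call the track of the spacetime.

\subsubsection{A single pair}
For $a=0$, the degeneracy found numerically in Ref.~\cite{Khan} can be written out exactly. Given $M$, $\Omega_\phi$ and $\Omega_r$, all solutions are parametrized by $(R,\lambda)$:
\begin{gather}
Q^2=R^4(m+\lambda-\Omega_\phi^2),\qquad b^2=R^2\left(1-\Omega_r^2/\KK\right),\nonumber\\
\KK=(m+4\lambda)\left[1-M/R+R^2(2\lambda-\Omega_\phi^2)\right]-4R^2\Omega_\phi^4 .\label{surface}
\end{gather}
This surface is unbounded. Choose $\lambda=\Omega_\phi^2-m$, so that $Q=0$, and let $R\to\infty$. Then $\KK\to4\Omega_\phi^2$, and for a 3:2 pair $b^2/R^2\to35/36$.

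Both sources of Ref.~\cite{Khan} have a 3:2 ratio, and the masses $5.47M_\odot$ and $8.92M_\odot$ give them the same $M\Omega_\phi$. Their joint fit therefore has uncharged solutions with $\chi^2\simeq0.15$, $l\to13.1M$ and arbitrarily large $b$. The limit $b\simeq3.9M$ obtained there relies on fixing $l$ as well as on the charge prior.

\subsubsection{Uniqueness of the track}
We now let all five parameters $P=(M,a,Q^2,\lambda,b^2)$ vary, including horizonless configurations. The only further restriction is $Q^2<6M^2$. We prove the following statement.

\emph{If the tracks of $P$ and $P'$ have infinitely many points in common, then $P=P'$.}

Put $x=1/R$ and regard Eq.~\eqref{omega} as a complex curve,
\begin{equation}\label{curve}
\omega^2=\lambda+Mx^3-Q^2x^4 .
\end{equation}
It is irreducible, because the right-hand side is not the square of a polynomial. It defines $x$ as a $d$-valued function of $\omega$, and hence of $\Omega_\phi$, with $d=4$ for $Q\ne0$ and $d=3$ for $Q=0$. The function $F=\Omega_r^2$ is rational on this curve, so the track lies on an irreducible algebraic curve in the $(\Omega_\phi,F)$ plane. By B\'ezout's theorem, two such curves with infinitely many common points coincide. It is therefore enough to recover $P$ from the multivalued function $F(\Omega_\phi)$ and one common point of the tracks.

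\emph{(i) The spin.} The product $(1+a\omega)^2F$ is a polynomial in $x$ and $\omega$, and $x$ is finite wherever $\omega$ is. Since $\omega=-1/a$ corresponds to $\Omega_\phi=\infty$, the only finite $\Omega_\phi$ at which $F$ can diverge is $1/a$, where $\omega=\infty$. Near that point Eqs.~\eqref{K} and~\eqref{curve} give
\begin{equation}
\KK\sim4Q^2(a\mp iQ)^2x^6\quad(Q\neq0),\qquad \KK\sim-3Ma^2x^5\quad(Q=0),
\end{equation}
while $\omega^2$ grows only as $x^4$ and $x^3$, respectively. So $F$ diverges at exactly one finite point, $\Omega_\phi=1/a$, if $a\ne0$, and at none if $a=0$. This determines $a$.

\emph{(ii) The number of branches.} As $\omega^2\to\lambda$, three of the roots $x$ tend to zero and behave as the three cube roots of $(\omega^2-\lambda)/M$. On these roots,
\begin{equation}\label{puiseux}
(1+a\omega)^2F=
\begin{cases}
4\lambda(1\pm a\sqrt\lambda)^2-15\lambda Mx+O(x^2), & \lambda>0,\\[2pt]
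\omega^2\left[1-(6-Q^2/M^2)Mx+O(x^{3/2})\right], & \lambda=0 .
\end{cases}
\end{equation}
The coefficient of $x$ does not vanish, so $F$ has at least three distinct branches. Their number is the degree of $\mathbb C(\omega,F)$ over $\mathbb C(\omega)$, which divides $d$. It must therefore equal $d$. Hence $\mathbb C(\omega,F)=\mathbb C(\omega,x)$, and $F$ has the same branch points and ramification indices as $x$. In particular, $F$ reveals whether $Q=0$.

\emph{(iii) The AdS radius.} At finite $\omega$, the function $x$ has ramification index three at $\omega^2=\lambda$. For $Q\neq0$ it also has index two at
\begin{equation}
\omega^2=\lambda+\frac{27M^4}{256\,Q^6},
\end{equation}
and it is unramified elsewhere. The points of index three lie at $\Omega_\phi=\pm\sqrt\lambda$, which determines $\lambda$. Now $\omega$ is a known function of $\Omega_\phi$, and for $Q\ne0$ the points of index two determine $c\equiv M^4/Q^6$.

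\emph{(iv) The mass and charge.} The coefficient of $(\omega^2-\lambda)^{1/3}$ in Eq.~\eqref{puiseux} is fixed by $F$ up to a cube root of unity, so its real value is unique. For $\lambda>0$ it is $-15\lambda M^{2/3}$, which gives $M$, and then $c$ gives $Q^2$. For $\lambda=0$ the coefficient inside the bracket is $-(6-Q^2/M^2)M^{2/3}$. This gives $M$ if $Q=0$. If $Q\ne0$ it equals $-c^{-1/3}(6M^2/Q^2-1)$, which fixes $M^2/Q^2$ and hence, with $c$, both $M$ and $Q^2$.

\emph{(v) The regularization scale.} At a common point of the tracks, $\Omega_\phi$ now fixes the same $R$ and the same $\KK>0$ for both spacetimes. Equation~\eqref{freqs} then gives the same $b^2$. This completes the proof.

In particular, no static member of the family reproduces the track of a rotating Kerr black hole on any interval, however short.

\subsubsection{Number of observations}
Uniqueness of the track can be turned into a finite count by a dimension argument of the kind used by Sontag~\cite{Sontag}. We need three standard facts about a semialgebraic map $X\to Y$~\cite{BCR}. Its image has dimension at most $\dim X$. If all its fibers are finite, then $\dim X\le\dim Y$. The points with an infinite fiber form a set of dimension less than $\dim X$.

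Fix the true parameters $P$. Let $I_j$ be the set of all $(P',R_1,\dots,R_j)$ such that $P'\ne P$ and the track of $P'$ contains the $j$ pairs that $P$ produces at $R_1,\dots,R_j$. This set is semialgebraic. Its projection to $P'$ has finite fibers by the result above, so $\dim I_j\le5$. Projecting to the radii, we conclude:

\emph{For every $P$, six pairs determine all five parameters uniquely, and five pairs leave finitely many candidates, unless the emission radii lie in a set of measure zero.}

The radii need not be known. Four pairs impose only four conditions on five parameters, and by the constant-rank theorem they generically leave a continuum. The same proof applies to subfamilies. For example, four generic pairs determine $(Q^2,l,b)$ in the static model with known mass. It also applies to the warped-disc model, whose two frequencies are an invertible linear combination of $\Omega_\phi$ and $\Omega_r$.

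Fewer epochs are needed if the nodal QPO is seen. Two triplets impose four conditions, which is again too few. For three triplets, consider the Jacobian, with respect to $P$ at fixed $\Omega_\phi$, of the three values of $\Omega_\phi^2-\Omega_\theta^2$ and the first two values of $\Omega_r^2$. For small spin,
\begin{equation}
\Omega_\phi^2-\Omega_\theta^2=2a\Omega_\phi\left(2\Omega_\phi^2-2\lambda+Q^2x^4\right)+O(a^2).
\end{equation}
At the Schwarzschild point, $\partial\Omega_r^2/\partial M=-4\Omega_\phi^2x$ and $\partial\Omega_r^2/\partial(b^2)=-\Omega_\phi^2x^2(1-6Mx)$. At $Q=\lambda=b=0$ the Jacobian is therefore a nonzero multiple of
\begin{equation}
a^2\det\left(1,\,x_i^3,\,x_i^4\right)_{i=1,2,3}\left[x_1(1-6Mx_1)-x_2(1-6Mx_2)\right]+O(a^3),
\end{equation}
so it does not vanish identically. It is analytic on the domain $\Xi>0$, $4Q^2<3MR_i$, $1+a\omega_i>0$, which is connected, as one sees by shrinking first $a$ and then $Q$, $\lambda$ and $b$ to zero. It is thus nonzero almost everywhere.

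The map from $(P,R_1,R_2,R_3)$ to the data then has rank eight almost everywhere, while the data with an infinite fiber have dimension at most seven. For almost all parameters and radii, \emph{three triplets therefore leave finitely many candidates}. One further generic pair selects the true one.

\subsection{Bounds from a single triplet}\label{sec:bounds}
One triplet cannot fix five parameters, but it does bound them. From the frequencies and the mass we form
\begin{equation}\label{obs}
\Gamma=\left(1-\frac{\nu_L}{\nu_U}\right)^2,\qquad n=1-\left(1-\frac{\nu_C}{\nu_U}\right)^2,\qquad \mu=M\Omega_\phi,\qquad z=\mu^{2/3}.
\end{equation}
By Eq.~\eqref{freqs},
\begin{equation}\label{Gn}
\frac{\Gamma}{1-b^2/R^2}=\frac{\KK}{(\omega+a\lambda)^2},\qquad n=\frac{\DD}{(\omega+a\lambda)^2}.
\end{equation}
Since $\DD\le0$ for $a\le0$, a measurement $n>0$ requires $a>0$. We take $a\ge0$ in this subsection, so that $\omega\ge\Omega_\phi$ and $n\omega^2\le\DD$ whenever $n\geq0$.

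\subsubsection{Regularization scale}
Drop the last term of Eq.~\eqref{D} and maximize the rest over $a$. Since $(m+s)^2/(m+2s)$ increases with $s$, and $s\le m$,
\begin{equation}
n\omega^2\le\DD\le\omega^2R^2\,\frac{(m+s)^2}{m+2s}\le\frac{4M}{3R}\,\omega^2 .
\end{equation}
Keeping only the first term of Eq.~\eqref{D} gives instead $n\omega\Omega_\phi\le4a\omega m$. Hence, for $n>0$,
\begin{equation}\label{bbound}
b<R\le\frac{4M}{3n},\qquad b<R\le M\left(\frac{4a/M}{n\mu}\right)^{1/3}.
\end{equation}
Both bounds include wormholes, and neither uses a prior on $Q$ or $l$.

\subsubsection{Charge and AdS radius}
Assume now that $0\le a\le M$, $Q^2\le M^2$ and $0.06\le\mu\le0.09$. For GRO~J1655$-$40 the last condition covers masses from about $4.4$ to $6.6M_\odot$. We show that, for any $l$ and $b$,
\begin{equation}\label{main}
\boxed{\;z(1+z)\,\frac{Q^2}{M^2}+\frac{3-7z}{z^3}\,\frac{M^2}{l^2}\;\le\;\frac{\Gamma}{1-b^2/R^2}-1+6z-(2-z)\,n\;}
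\end{equation}
The spin does not appear in this inequality.

We set $M=1$ and define
\begin{equation}
y=\omega^{2/3},\qquad \xi=x/y,\qquad \eta=Q^2x,\qquad e=\eta\xi^3,\qquad \epsilon=\lambda/\omega^2,\qquad \alpha=a\omega .
\end{equation}
Equation~\eqref{omega} then reads $\epsilon=1-\xi^3(1-\eta)$, with $0\le\epsilon<1$.

We first need the ranges of these variables. Inverting Eq.~\eqref{Omphi} gives $\mu\le\omega\le\mu/(1-\mu)$, so $\omega^2<0.0098$. From $s>m/4$ we get $x<0.34$. On that interval $x^3(1-x)$ is increasing, and it is at most $\omega^2$, so $x<0.234$. Also $\omega\le\mu(1+\alpha)$. Altogether,
\begin{equation}\label{ranges}
0.15<z<0.201,\quad z\le y<0.214,\quad y\le z\left(1+\tfrac23\alpha\right),\quad \alpha<0.1,\quad \eta\le x<0.234,\quad \xi<1.093 .
\end{equation}

Let $T$ be the right-hand side of Eq.~\eqref{main} multiplied by $(1+\alpha\epsilon)^2$. Substituting Eqs.~\eqref{K}, \eqref{D} and~\eqref{Gn} gives the exact expression
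\begin{align}
T={}&k_0-1+6z+\alpha\left[4z-(4-2z)e+(6+8z)\epsilon\right]\nonumber\\
&+\alpha^2\frac{\xi^3}{x}\left[3(1-z)\xi^3+2ze\right]+\alpha^2\epsilon\left[1+e+(2+6z)\epsilon+(2-z)(1-\epsilon)\right],\label{T}
\end{align}
where
\begin{equation}
k_0=\xi^3(1-6x+9\eta x-4\eta^2x)+\epsilon\,(4-15x+12\eta x).
\end{equation}
Only one term containing $\alpha$ is negative. Completing the square bounds it independently of the spin:
\begin{equation}
3(1-z)\frac{\xi^6}{x}\,\alpha^2-(4-2z)\,e\,\alpha\ge-\frac{(2-z)^2}{3(1-z)}\,\eta^2x\ge-1.36\,\eta^2x .
\end{equation}
Moreover $6z+4z\alpha\ge6y$ by Eq.~\eqref{ranges}. Dropping the remaining $\alpha^2$ terms,
\begin{equation}\label{T2}
T\ge k_0-1+6y-1.36\,\eta^2x+(6+8z)\alpha\epsilon .
\end{equation}

Next we insert $x=y\xi$, $Q^2=\eta/(y\xi)$ and $\epsilon=1-\xi^3(1-\eta)$. Collecting powers of $\eta$ yields the identity
\begin{gather}
k_0-1+6y-1.36\,\eta^2x=y(1+y)Q^2+(3-7y)\epsilon+y\Psi,\label{split}\\
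\Psi=A\eta^2+(U/y-W)\,\eta\,(\xi-1)+C(\xi-1)^2,
\end{gather}
with
\begin{align}
A&=\xi(8\xi^3-1.36), & U&=\xi^2+\xi+1+1/\xi,\nonumber\\
C&=9\xi^2+11\xi+13, & W&=18\xi^3+11\xi^2+11\xi-1-1/\xi .
\end{align}
The remainder $\Psi$ is nonnegative in each of three ranges:
\begin{enumerate}
\item[I)] For $1\le\xi\le1.1$ we have $A\ge6.64$, $C\ge33$, $18.6<U/y<28.2$ and $38\le W<47.5$. Hence $|U/y-W|<28.9<2\sqrt{AC}$, and $\Psi\ge0$.
\item[II)] For $0.86\le\xi\le1$ we have $A>0$ and $U/y<26.7<W$. All three terms of $\Psi$ are nonnegative.
\item[III)] For $\xi\le0.86$ we use $\eta\le y\xi$ and $-W\le1+1/\xi$. They give $(U/y-W)\eta\le\xi U+y(1+\xi)<3.64$ and $A\eta^2\ge-1.36y^2\xi^3>-0.04$. Also $C(1-\xi)=13-2\xi-2\xi^2-9\xi^3>4.07$. Thus $\Psi>0.14\times0.43-0.04>0$.
\end{enumerate}

Equations~\eqref{T2} and~\eqref{split}, with $z\le y\le z(1+\frac23\alpha)$, now give
\begin{equation}\label{T3}
T\ge z(1+z)Q^2+(3-7z)\epsilon+6\alpha\epsilon .
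\end{equation}
The left-hand side of Eq.~\eqref{main}, multiplied by $(1+\alpha\epsilon)^2$, is
\begin{equation}
z(1+z)Q^2(1+\alpha\epsilon)^2+(3-7z)\,\epsilon\,(1+\alpha)^2 .
\end{equation}
It exceeds the first two terms of Eq.~\eqref{T3} by at most $2.1(0.25+1.95)\alpha\epsilon\le6\alpha\epsilon$. This proves Eq.~\eqref{main}.

Neither coefficient on the left of Eq.~\eqref{main} can be increased, because at $a=0$ the two sides differ only at second order in $Q^2$ and $\lambda$. As a check, the entries $(Q,b,l)=(0.5,3,100)M$ and $(0,0,40)M$ in Table~I of Ref.~\cite{Khan} give $0.093\le0.095$ and $0.185\le0.193$.

For black holes we can also remove $b$ and $R$. Equation~\eqref{BH} implies $b\le2(1-a^2/4)(1-Q^2/4)$, while $x\le z(1+\frac23\alpha)(1-\eta)^{-1/3}$ with $\eta\le Q^2/4$. Since $(1-a^2/4)(1+\frac23a\omega)\le\exp(4\omega^2/9)$, we obtain $b^2/R^2\le4.04z^2$. Restoring $M$, \emph{every black hole of the family that reproduces the triplet satisfies}
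\begin{equation}\label{mainBH}
z(1+z)\,\frac{Q^2}{M^2}+\frac{3-7z}{z^3}\,\frac{M^2}{l^2}\le G\equiv\frac{\Gamma}{1-4.04z^2}-1+6z-(2-z)\,n .
\end{equation}
The quantity $G$ contains only observables. A significantly negative $G$ would exclude all these black holes at once.

\subsubsection{Spin}
We keep the same assumptions and set $M=1$ again. By Eq.~\eqref{ranges}, $m+s\le2.31\omega^2$. Hence $n\omega^2\le\DD\le4.62\,\alpha\omega^2$. Together with $a=\alpha/\omega\ge\alpha/[\mu(1+\alpha)]$, this bounds the spin from below.

For the upper bound, note that $x^2/\omega=\xi^2\sqrt y<0.553$ and $\lambda<0.1\omega$. The coefficient of $m$ in Eq.~\eqref{D} is then positive, and $m\ge s$ gives $\DD\ge s\,a\omega(4-1.76a)$. Equations~\eqref{ident} and~\eqref{mainBH} give $s/(\omega+a\lambda)^2\ge1-\lambda/\mu^2\ge1-G/(3-7z)$. For $G<3-7z$ we conclude that
\begin{equation}\label{spin}
\frac aM\ge\frac{n}{\mu\,(4.62+n)},\qquad
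\frac aM\left(4-1.76\,\frac aM\right)\le\frac{n}{\mu}\left(1-\frac{G}{3-7z}\right)^{-1}.
\end{equation}
The first bound holds for every $b$. The second holds for black holes, and its left-hand side increases on $0\le a\le M$.

\subsection{Statistical constraints from GRO~J1655$-$40}
\subsubsection{Data and statistical procedure}
We use the simultaneous triplet $\nu_U=441\pm2$~Hz, $\nu_L=298\pm4$~Hz and $\nu_C=17.3\pm0.1$~Hz~\cite{Motta}. The mass is $M=5.4\pm0.3M_\odot$~\cite{Beer}, as in Ref.~\cite{Khan}. With $\mu=(M/M_\odot)\,\nu_U/(32.31\,{\rm kHz})$, the central values are
\begin{equation}
\Gamma=0.10515,\qquad n=0.07692,\qquad \mu=0.07370,\qquad z=0.17578 .
\end{equation}
No numerical fit is performed. All numbers below are evaluations of the closed formulas, and the four errors are treated as independent and Gaussian and are propagated linearly.

Let $H$ be the right-hand side of Eq.~\eqref{mainBH} minus its left-hand side, at fixed $Q/M$ and $l/M$. The true value of $H$ is nonnegative. We therefore exclude a point at one-sided 95\% confidence if the measured $H$ is below $-1.645\sigma_H$.

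\subsubsection{Results}
Equation~\eqref{bbound} gives
\begin{equation}
b<(17.3\pm0.1)M\quad\text{for any spin},\qquad b<(8.9\pm0.2)M\quad\text{for }|a|\le M .
\end{equation}
The nodal QPO thus closes the unbounded direction of Eq.~\eqref{surface}. The first of these limits does not use the dynamical mass.

For black holes we find $G=0.035\pm0.042$. The mass contributes $0.041$ to this error and the frequencies $0.009$. The resulting limits are
\begin{equation}\label{limits}
Q<0.69M,\qquad l>49M\qquad(95\%),
\end{equation}
each valid for all black-hole values of the other parameters. The two best fits of Ref.~\cite{Khan}, $(Q,l)=(0.814,100)M$ and $(0,40.6)M$, have $H=-0.135\pm0.041$ and $H=-0.163\pm0.069$. They are disfavored by at least $3.3\sigma$ and $2.4\sigma$, however $a$ and $b\le R_+$ are chosen.

Table~\ref{tab} shows how the bounds depend on the mass. The spin stays between $0.19M$ and $0.32M$ over the whole range. The Kerr estimate $a\simeq0.29M$~\cite{Motta} therefore shifts by at most about $0.1M$ when charge, AdS curvature and regularization are all admitted.

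\begin{table}
\caption{\label{tab}Bounds from Eqs.~\eqref{mainBH} and~\eqref{spin} on all black holes of the family that reproduce the central frequencies of GRO~J1655$-$40 at a given mass. The limits are rounded outward. For $4.4\lesssim M/M_\odot\lesssim5.15$ one has $G<0$, and no such black hole exists.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$M/M_\odot$ & $z$ & $G$ & $Q/M\le$ & $l/M\ge$ & $a/M$\\ \hline
5.2 & 0.1714 & 0.007 & 0.19 & 220 & 0.23--0.32\\
5.4 & 0.1758 & 0.035 & 0.41 & 97 & 0.22--0.31\\
5.7 & 0.1822 & 0.075 & 0.60 & 61 & 0.21--0.30\\
6.0 & 0.1886 & 0.115 & 0.72 & 46 & 0.19--0.29\\
6.3 & 0.1948 & 0.154 & 0.82 & 37 & 0.19--0.29\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsubsection{Degeneracies and interpretation}
Equation~\eqref{main} measures how much of the static deformation is due to spin. At $b=0$, its right-hand side without the nodal term is $\Gamma-1+6z=0.160$. This is the departure from Schwarzschild that a static fit must assign to $Q$ and $l$. The observed nodal frequency subtracts $(2-z)n=0.140$. The remainder, $0.02\pm0.04$, is consistent with zero, which confirms for this source the interpretation proposed in Ref.~\cite{Khan}.

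Narrower limits exist under stronger assumptions. For $Q=b=0$, the result of Nozari et al.~\cite{Nozari} corresponds to $M^2/l^2=0.46^{+1.35}_{-1.08}\times10^{-4}$. This is consistent with Eq.~\eqref{main}, which gives $M^2/l^2\le0.60\times10^{-4}$ at $b=0$ and the central data values. Rink et al.~\cite{Rink} report much smaller limits on the charge and the cosmological constant at $b=0$, using the larger sample of frequency pairs in Ref.~\cite{Motta}, which includes broad noise components. Equation~\eqref{limits} uses only the three narrow peaks and leaves $b$ free. This matters because a larger $b$ compensates a larger $Q$ or a smaller $l$.

Three limitations remain. First, the counts of Sec.~\ref{sec:unique} refer to exact frequencies and give no estimate of the precision required. The single triplet used here bounds $Q$, $l$ and $b$ but does not measure them separately. Second, the limits on $Q$ and $l$ depend on the mass, and the estimate $6.3M_\odot$ of Ref.~\cite{Greene} would weaken them, as the last row of Table~\ref{tab} shows. Third, the bounds assume the RP identification and the use of Killing time. The latter is uncertain at order $R^2/l^2$~\cite{Khan}, which is about 1\% at $l=50M$ and well below the mass error.

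\section{Concluding remarks}\label{sec:conclusion}
We extended the charged Simpson--Visser--AdS spacetime to nonzero spin and derived its three geodesic frequencies exactly [Eqs.~\eqref{Omphi} and~\eqref{freqs}].

The degeneracy among spin, charge, AdS curvature and regularization comes from sampling too few orbits. Any arc of the twin-peak track fixes all five parameters, and so do six generic pairs. Generically, five pairs or three triplets are the smallest data sets that leave only finitely many solutions.

A single triplet already bounds $b$ without priors on $Q$ or $l$ [Eq.~\eqref{bbound}]. Together with the mass, it bounds $Q$ and $l$ independently of the spin [Eq.~\eqref{main}] and confines the spin independently of the deformations [Eq.~\eqref{spin}]. For GRO~J1655$-$40 the valley of nonzero deformations preferred by the static fit is replaced by an allowed region that contains Kerr. Its size is set mainly by the dynamical mass, and a mass accurate to 1\% would reduce the error on $G$ by more than a factor of three.

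\subsection*{Data availability}
All observational inputs are published values from Refs.~\cite{Motta,Beer,Greene} and those quoted in Ref.~\cite{Khan}. No code was used.

\begin{thebibliography}{99}
\bibitem{Will} C.~M. Will, Living Rev. Relativ. \textbf{17}, 4 (2014).
\bibitem{LIGO} B.~P. Abbott et al., Phys. Rev. Lett. \textbf{116}, 061102 (2016).
\bibitem{EHT} Event Horizon Telescope Collaboration, Astrophys. J. Lett. \textbf{875}, L1 (2019).
\bibitem{SV} A. Simpson and M. Visser, JCAP \textbf{02}, 042 (2019).
\bibitem{Mazza} J. Mazza, E. Franzin, and S. Liberati, JCAP \textbf{04}, 082 (2021).
\bibitem{Franzin} E. Franzin, S. Liberati, J. Mazza, A. Simpson, and M. Visser, JCAP \textbf{07}, 036 (2021).
\bibitem{Ahmed} F. Ahmed, A. Al-Badawi, and M. Fathi, Eur. Phys. J. C \textbf{86}, 658 (2026).
\bibitem{Stella} L. Stella, M. Vietri, and S.~M. Morsink, Astrophys. J. \textbf{524}, L63 (1999).
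\bibitem{Motta} S.~E. Motta, T.~M. Belloni, L. Stella, T. Mu\~noz-Darias, and R. Fender, Mon. Not. R. Astron. Soc. \textbf{437}, 2554 (2014).
\bibitem{IM} A. Ingram and S. Motta, Mon. Not. R. Astron. Soc. \textbf{444}, 2065 (2014).
\bibitem{Bambi} C. Bambi, Eur. Phys. J. C \textbf{75}, 162 (2015).
\bibitem{Jiang} X. Jiang et al., arXiv:2107.10758.
\bibitem{Dasgupta} A. Dasgupta and I. Banerjee, Phys. Rev. D \textbf{112}, 124018 (2025).
\bibitem{Rink} K. Rink, I. Caiazzo, and J. Heyl, arXiv:2107.06828.
\bibitem{Nozari} K. Nozari, S. Saghafi, K. Salahshour, and M. Bravo-Gaete, arXiv:2609.37962.
\bibitem{Khan} S.~U. Khan, J. Rayimbaev, M. Zahid, T. Nurmukhamedov, A. Muratov, and W. Wang, arXiv:2610.31534; see also arXiv:2609.34443.
\bibitem{Murodov} S. Murodov, arXiv:2612.27934.
\bibitem{Ryan} F.~D. Ryan, Phys. Rev. D \textbf{52}, 5707 (1995).
\bibitem{SA} T.~P. Sotiriou and T.~A. Apostolatos, Phys. Rev. D \textbf{71}, 044005 (2005).
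\bibitem{Pappas} G. Pappas, Mon. Not. R. Astron. Soc. \textbf{422}, 2581 (2012).
\bibitem{Carter} B. Carter, Commun. Math. Phys. \textbf{10}, 280 (1968).
\bibitem{GPP} G.~W. Gibbons, M.~J. Perry, and C.~N. Pope, Class. Quantum Grav. \textbf{22}, 1503 (2005).
\bibitem{AG} A.~N. Aliev and D.~V. Gal'tsov, Gen. Relativ. Gravit. \textbf{13}, 899 (1981).
\bibitem{Neshat} H. Neshat and S. Liberati, arXiv:2611.07024.
\bibitem{Sontag} E.~D. Sontag, J. Nonlinear Sci. \textbf{12}, 553 (2002).
\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry} (Springer, Berlin, 1998), Secs.~2.8 and 9.3.
\bibitem{Beer} M.~E. Beer and P. Podsiadlowski, Mon. Not. R. Astron. Soc. \textbf{331}, 351 (2002).
\bibitem{Greene} J. Greene, C.~D. Bailyn, and J.~A. Orosz, Astrophys. J. \textbf{554}, 1290 (2001).
\end{thebibliography}
\end{document}
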